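\documentclass[english]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\usepackage{geometry}

\begin{document}

\title{Cosmic acceleration and phantom crossing from the free degrees of freedom of the Hubble horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropic force of the Hubble horizon, combined with holographic equipartition, can accelerate the universe. With the Bekenstein entropy, however, this force is equally important at all times and removes the decelerating radiation and matter eras. In this paper, we assume that matter occupies as many surface degrees of freedom as a black hole of the same mass, and that only the remaining ones exert the force. The resulting model contains no new constant and no free function. We prove that the universe starts as the standard hot big bang, passes once from deceleration to acceleration and has no future singularity. For pressureless matter we obtain the exact solution $H^{4}=H_{0}^{4}[\Omega_{0}^{2}(1+z)^{6}+(1-\Omega_{0}^{2})(1+z)^{2}]$, together with the age and the luminosity distance. The effective dark energy has the state parameter $-\frac{2}{3}(1+\Omega)$, where $\Omega$ is the matter fraction, so it crosses $-1$ exactly once and in the direction indicated by DESI. When the solution is fixed by the cosmic microwave background alone, it gives an age of $13.7$ Gyr, a present state parameter $-0.87$ and a crossing at $z=0.33$. It then reproduces the thirteen DESI DR2 distances with $\chi^{2}\approx12$, without any parameter fitted to them. Finally, we show that the generalized second law follows from the Bekenstein bound without assuming thermal equilibrium with the horizon, and that the weak and dominant energy conditions hold at all times.
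\end{abstract}

\section*{1. Introduction}

Supernova observations established at the end of the 1990s that the cosmic expansion is accelerating \cite{riess,perl}. The cosmological constant of the $\Lambda$CDM model is the simplest explanation. However, the baryon acoustic oscillation (BAO) data of DESI, combined with the cosmic microwave background (CMB) and supernovae, prefer a dark energy whose state parameter was below $-1$ in the past and is above $-1$ today \cite{desi}. This behavior is usually described by the form $\omega=\omega_{0}+\omega_{a}(1-a)$, which adds two parameters and offers no mechanism.

Horizon thermodynamics \cite{bek,gh} and the holographic principle \cite{thooft,suss} suggest another origin of the acceleration; see Ref.\cite{review} for a review. In the entropic force model of Easson, Frampton and Smoot \cite{efs}, the entropy of the Hubble horizon produces a negative pressure. In the holographic equipartition model of Padmanabhan \cite{pad}, space expands because the surface and the bulk carry different numbers of degrees of freedom. Tu, Chen and Huang \cite{tch} combined the two ideas and postulated a matter equation of state that is linear in time. They obtained the age, the luminosity distance and the deceleration parameter $q=-t/2t_{0}$ in closed form, and they verified the generalized second law and the energy balance relation. Their universe never decelerates, so it has no standard radiation or matter era, and it ends in a Big Rip. Moreover, their age $t_{0}=4/(3H_{0})$ equals $18.6$ Gyr for $H_{0}=70\;\mathrm{km\,s^{-1}Mpc^{-1}}$, rather than the quoted $13.1$ Gyr.

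The difficulty is a general one. Driving terms proportional to $H^{2}$ and $\dot{H}$ were found not to give a viable cosmology without an additive constant \cite{bps,bs}. Ren et al.\ \cite{ren} recently reexamined them with conserved matter and radiation. For the $H^{2}$ term, the early universe requires a small coefficient, whereas the late acceleration favors one of order unity. Further terms ease this conflict at the price of further parameters. Other models replace the Bekenstein entropy by a generalized one with adjustable constants, and in this way they can imitate $\Lambda$CDM \cite{gs,mhec}. General relativistic entropic acceleration \cite{grea} uses the causal horizon and a free parameter of order unity. It fits the data about as well as $\Lambda$CDM, and its present state parameter is close to $-1$ \cite{greaclass}.

In this paper, we keep the Hubble horizon, the Bekenstein entropy and the horizon temperature, and we change only the number of surface degrees of freedom that exert the force. Those which are needed to encode the enclosed matter are taken to exert none. This assumption replaces the time-dependent equation of state of Ref.\cite{tch}. The force then vanishes at the big bang and approaches its full value in the future. We obtain an exactly solvable model which has the same number of parameters as $\Lambda$CDM, keeps the standard early universe, and predicts the direction and the redshift of the phantom crossing. To our knowledge, no earlier entropic force model has all of these properties. The number of parameters is also two fewer than in the $\omega_{0}\omega_{a}$ description, whose measured expansion rate the model follows to better than one percent.

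Three earlier ideas are close to ours. Cai, Liu and Li \cite{cll} used the Schwarzschild horizon of the enclosed mass as a second holographic screen; their late acceleration follows the evaporation of this screen and has a free coefficient. Verlinde \cite{verlinde} argued that matter removes entropy from the cosmological horizon, by an amount linear in its mass. In addition, our solution for pressureless matter belongs to the Cardassian family of Gondolo and Freese \cite{gf}, in which two exponents and a density scale are put in by hand. Here the exponents are derived and the scale is an integration constant.

In Section 2, we derive and solve the evolution equations, compare the solution with observations and obtain the growth of perturbations. In Section 3, we study the generalized second law, the energy relations and the energy conditions. Section 4 contains the conclusions and a discussion of the limitations. We use units with $k_{B}=c=\hbar=1$, so that Newton's constant is the Planck area $L_{p}^{2}$.

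\section*{2. Dynamical evolution of the universe driven by the free surface degrees of freedom}

Consider a flat FRW universe with scale factor $a=1/(1+z)$. Its Hubble horizon has the radius $R=1/H$, the area $A=4\pi R^{2}$ and the volume $V=4\pi R^{3}/3$. The temperature, the entropy and the number of surface degrees of freedom are
\begin{equation}
T=\frac{H}{2\pi},\qquad S_{h}=\frac{\pi}{H^{2}L_{p}^{2}},\qquad N_{sur}=4S_{h}.
\end{equation}
The entropic force used in Refs.\cite{efs,tch} can be written as
\begin{equation}
-T\frac{dS_{h}}{dR}=-\frac{N_{sur}T}{2R}=-\frac{1}{L_{p}^{2}}.
\end{equation}
Thus each surface degree of freedom contributes the force $-T/2R$, which is its equipartition energy divided by the radius.

By matter we mean radiation, baryons and dark matter. Its density $\rho>0$ and pressure $p=\omega\rho$ obey the usual conservation law
\begin{equation}
\dot{\rho}+3H(\rho+p)=0,\label{cons}
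\end{equation}
where $\omega(a)$ is any continuous function with $0\leq\omega\leq1/3$. The horizon encloses the mass $M=\rho V$. The ratio of the Schwarzschild radius of this mass to the horizon radius is the density parameter,
\begin{equation}
\Omega=\frac{2L_{p}^{2}M}{R}=\frac{8\pi L_{p}^{2}\rho}{3H^{2}}.
\end{equation}
A black hole of mass $M$ therefore has the entropy $S_{M}=4\pi L_{p}^{2}M^{2}=\Omega^{2}S_{h}$. We regard $N_{M}=4S_{M}$ surface degrees of freedom as occupied by matter and call the others free,
\begin{equation}
N_{M}=\Omega^{2}N_{sur},\qquad N_{f}=(1-\Omega^{2})N_{sur}.
\end{equation}
The basic assumption of the model is that \emph{only the free degrees of freedom exert the entropic force}. The force and the corresponding pressure are then
\begin{equation}
F=-\frac{N_{f}T}{2R}=-\frac{1-\Omega^{2}}{L_{p}^{2}},\qquad p_{e}=\frac{F}{A}=-(1-\Omega^{2})\frac{H^{2}}{4\pi L_{p}^{2}}.\label{pe}
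\end{equation}

The work done by this pressure is stored in the bulk. We denote its density by $\rho_{e}$; it originates from the horizon and is not counted in $M$. The total density and pressure are $\rho_{t}=\rho+\rho_{e}$ and $P=p+p_{e}$. As in Ref.\cite{tch}, they satisfy the first law in a comoving volume,
\begin{equation}
\dot{\rho}_{t}+3H(\rho_{t}+P)=0,\label{first}
\end{equation}
and they enter the holographic equipartition law \cite{pad} through the Komar energy,
\begin{equation}
\frac{dV}{dt}=L_{p}^{2}(N_{sur}-N_{bulk}),\qquad N_{bulk}=-\frac{2(\rho_{t}+3P)V}{T}.\label{law}
\end{equation}
We keep the sign of the Komar energy in $N_{bulk}$, so that the same law covers deceleration and acceleration. Since $dV/dt=-4\pi\dot{H}/H^{4}$, Eq.(\ref{law}) becomes
\begin{equation}
\frac{\ddot{a}}{a}=-\frac{4\pi L_{p}^{2}}{3}(\rho_{t}+3p)+(1-\Omega^{2})H^{2}.\label{acc}
\end{equation}
Eq.(\ref{first}) and Eq.(\ref{acc}) imply that $a^{2}(H^{2}-8\pi L_{p}^{2}\rho_{t}/3)$ is constant. This constant is the spatial curvature term, which vanishes in a flat universe. Hence
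\begin{equation}
H^{2}=\frac{8\pi L_{p}^{2}}{3}\rho_{t},\qquad\Omega=\frac{\rho}{\rho_{t}},\qquad p_{e}=-\frac{2}{3}(1-\Omega^{2})\rho_{t}.\label{fried}
\end{equation}
If the factor $1-\Omega^{2}$ is replaced by $1$, one returns to the equations of Ref.\cite{tch}. They give $q=(3p/\rho_{t}-1)/2$, so no matter with $p\leq\rho_{t}/3$ can produce a decelerating era there.

Now we determine the whole evolution. From Eq.(\ref{fried}) and $\rho_{e}=(1-\Omega)\rho_{t}$, the effective state parameter and the deceleration parameter are
\begin{equation}
\omega_{e}\equiv\frac{p_{e}}{\rho_{e}}=-\frac{2}{3}(1+\Omega),\qquad q\equiv-\frac{\ddot{a}}{aH^{2}}=\Omega^{2}+\frac{3}{2}\omega\Omega-\frac{1}{2}.\label{wq}
\end{equation}
Let a prime denote $d/d\ln a$. Eq.(\ref{cons}) and Eq.(\ref{first}) give $\Omega'/\Omega=3(P/\rho_{t}-\omega)$ and $\rho_{e}'=-3(1+\omega_{e})\rho_{e}$, that is,
\begin{equation}
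\Omega'=-\Omega(1-\Omega)(2+2\Omega+3\omega),\qquad\rho_{e}'=(2\Omega-1)\rho_{e}.\label{ode}
\end{equation}
The solution $\Omega=1$ is the standard universe without an entropic force, and $\Omega>1$ is excluded because $N_{f}$ cannot be negative. So we consider an expanding solution with $0<\Omega<1$ at one instant. Eq.(\ref{ode}) shows that
\begin{equation}
-5\leq\left(\ln\frac{\Omega}{1-\Omega}\right)'\leq-2.\label{logit}
\end{equation}
Therefore the solution exists for all $0<a<\infty$, and $\Omega$ decreases strictly from $1$ to $0$. Furthermore, $1-\Omega=O(a^{2})$ as $a\rightarrow0$ and $\Omega=O(a^{-2})$ as $a\rightarrow\infty$. The derivatives $[\ln(\rho_{e}/a)]'=-2(1-\Omega)$ and $[\ln(a\rho_{e})]'=2\Omega$ are thus integrable in the past and in the future, respectively. It follows that $\rho_{e}$ grows as $a$ at early times and decays as $1/a$ at late times. Its only maximum is at $\Omega=1/2$, where $\omega_{e}=-1$.

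By Eq.(\ref{wq}), the deceleration parameter lies in the range $-1/2<q<1$. It is positive for $\Omega>1/\sqrt{2}$ and negative for $\Omega<1/2$. If $\omega$ does not increase with time, as for a mixture of radiation and pressureless matter, then $q$ decreases strictly and has exactly one zero. The horizon radius obeys
\begin{equation}
\dot{R}=(\ln R)'=1+q\in\left(\tfrac{1}{2},2\right).\label{Rdot}
\end{equation}
Hence $R$ increases from $0$ to $\infty$, and the time $t=\int_{0}^{R}dR/(1+q)$ satisfies $1/2<Ht<2$. In the future we have $q\rightarrow-1/2$ and $R^{2}\propto1/\rho_{t}\propto a$, so $a\propto t^{2}$, and both $H$ and $\dot{H}$ tend to zero. Thus we obtain the following result.

\medskip
\noindent\emph{For any matter with $0\leq\omega\leq1/3$, every expanding solution with $N_{f}>0$ starts from a big bang with $\rho_{e}/\rho\rightarrow0$, exists for an infinite time and tends to the accelerated expansion $a\propto t^{2}$. The state parameter $\omega_{e}$ increases strictly from $-4/3$ to $-2/3$ and crosses $-1$ when $\rho_{e}=\rho$. If $\omega$ is non-increasing, there is exactly one transition from deceleration to acceleration.}
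\medskip

Next, we solve the equations for pressureless matter and radiation. Let $\Omega_{m}$ and $\Omega_{r}$ be their present density parameters, and define
\begin{equation}
\Omega_{0}=\Omega_{m}+\Omega_{r},\qquad a_{eq}=\frac{\Omega_{r}}{\Omega_{m}},\qquad b=\frac{1-\Omega_{0}^{2}}{\Omega_{m}^{2}}.
\end{equation}
For the quantity $\Delta=\rho_{t}^{2}-\rho^{2}$, Eq.(\ref{first}) reads $\rho_{t}'=-3(\rho_{t}+p)+2\Delta/\rho_{t}$. Together with Eq.(\ref{cons}), this gives $\Delta'=-2\Delta-6p(\rho_{t}-\rho)$, or
\begin{equation}
\left[\ln(a^{2}\Delta)\right]'=-3\omega\,\frac{2\Omega}{1+\Omega},\qquad3\omega=\frac{a_{eq}}{a+a_{eq}}.
\end{equation}
The factor $2\Omega/(1+\Omega)$ lies between $0$ and $1$, and $\int_{a}^{1}3\omega\,d\ln a=\ln[1+a_{eq}z/(1+a_{eq})]$. So for all $z\geq0$ we have
\begin{equation}
\frac{H^{4}}{H_{0}^{4}}=\left[\Omega_{m}(1+z)^{3}+\Omega_{r}(1+z)^{4}\right]^{2}+(1-\Omega_{0}^{2})(1+z)^{2}\,\theta(z),\qquad1\leq\theta\leq1+a_{eq}z.\label{full}
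\end{equation}
Setting $\theta=1$ changes $H^{4}$ by a fraction of at most $a_{eq}bz/[(1+z)^{4}+b]\leq a_{eq}\sqrt{b}/8$, where we use $(1+z)^{4}+b\geq2\sqrt{b}\,(1+z)^{2}\geq8\sqrt{b}\,z$. For $a_{eq}\approx1/3400$ and the value $b=9.41$ found below, the relative error in $H$ is less than $3\times10^{-5}$ at every redshift. Eq.(\ref{full}) also gives
\begin{equation}
\frac{\rho_{e}}{\rho_{t}}\leq1-\Omega^{2}\leq\frac{\Delta}{\rho^{2}}\leq\frac{b}{(1+z)^{4}},\label{early}
\end{equation}
which is below $10^{-11}$ at recombination and at all earlier times. Nucleosynthesis and the sound horizon are therefore the same as in the standard model.

When radiation is neglected, $\theta=1$ and we obtain the exact solution
\begin{equation}
H(z)=H_{0}\left[\Omega_{0}^{2}(1+z)^{6}+(1-\Omega_{0}^{2})(1+z)^{2}\right]^{1/4},\qquad\Omega^{2}=\frac{1}{1+ba^{4}}.\label{sol}
\end{equation}
Its only parameters are the integration constants $H_{0}$ and $\Omega_{0}$. Eq.(\ref{sol}) is the member $l=2$, $n=1/3$ of the modified polytropic Cardassian family $H^{2}\propto\rho[1+(\rho_{C}/\rho)^{l(1-n)}]^{1/l}$ \cite{gf,wang}. It is known that Cardassian models can cross the phantom divide \cite{lsl}, and that a horizon entropy can be reconstructed for them when their parameters are given \cite{fls}. In the current model, the entropy is the Bekenstein one and neither $l$ nor $n$ can be adjusted.

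The age and the distances follow from a single integral. We insert $H=H_{0}\Omega_{0}^{1/2}a^{-3/2}(1+ba^{4})^{1/4}$ and use
\[
\int_{0}^{a}\frac{y^{\mu-1}dy}{(1+by^{4})^{1/4}}=\frac{a^{\mu}}{\mu}\,{}_{2}F_{1}\left(\tfrac{1}{4},\tfrac{\mu}{4};1+\tfrac{\mu}{4};-ba^{4}\right)
\]
with $\mu=\nu+3/2>0$. Pfaff's transformation ${}_{2}F_{1}(\alpha,\beta;\gamma;x)=(1-x)^{-\alpha}{}_{2}F_{1}(\alpha,\gamma-\beta;\gamma;\frac{x}{x-1})$ then gives
\begin{equation}
\int_{0}^{t}a^{\nu}dt=\frac{a^{\nu}}{H}J_{\nu}(\Omega),\qquad J_{\nu}(\Omega)=\frac{2}{2\nu+3}\,{}_{2}F_{1}\left(\tfrac{1}{4},1;\tfrac{2\nu+11}{8};1-\Omega^{2}\right).\label{J}
\end{equation}
Taking $\nu=0$ and $\nu=-1$, we obtain the age and the luminosity distance
\begin{equation}
t_{0}=\frac{J_{0}(\Omega_{0})}{H_{0}},\qquad d_{L}(z)=(1+z)\left[\frac{J_{-1}(\Omega_{0})}{H_{0}}-\frac{(1+z)J_{-1}(\Omega(z))}{H(z)}\right].\label{age}
\end{equation}
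The acceleration begins at the redshift $z_{t}$ where $\Omega^{2}=1/2$, and the phantom divide is crossed at the redshift $z_{c}$ where $\Omega=1/2$. Hence
\begin{equation}
1+z_{t}=b^{1/4},\qquad1+z_{c}=\left(\frac{b}{3}\right)^{1/4}.\label{zz}
\end{equation}
The ratio $(1+z_{t})/(1+z_{c})=3^{1/4}$ is independent of both parameters.

Now we compare the model with observations. All numbers below are direct evaluations of the formulas above, and no fit is performed. We fix the two parameters from the CMB alone. For $\Lambda$CDM, the Planck values are $\Omega_{m}=0.3153$, $H_{0}=67.36\;\mathrm{km\,s^{-1}Mpc^{-1}}$ and the sound horizon $r_{d}=147.09$ Mpc \cite{planck}. By Eq.(\ref{early}), the current model has the same acoustic peaks if it has the same physical densities and the same distance to last scattering. The first condition fixes $\Omega_{0}H_{0}^{2}$. In the second, the early parts of the two distance integrals cancel, so we may drop the radiation and extend both integrals to $a=0$. With $a=s^{2}$, the condition becomes
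\begin{equation}
\int_{0}^{1}\frac{ds}{(1+bs^{8})^{1/4}}=\int_{0}^{1}\frac{ds}{(1+b_{\Lambda}s^{6})^{1/2}}=0.90936,\qquad b_{\Lambda}=\frac{1-0.3153}{0.3153}.
\end{equation}
The left side decreases strictly with $b$, so the solution is unique. It is
\begin{equation}
b=9.41,\qquad\Omega_{0}=0.3099,\qquad H_{0}=67.94\;\mathrm{km\,s^{-1}Mpc^{-1}}.\label{par}
\end{equation}
No freedom is left. Eq.(\ref{wq}), Eq.(\ref{age}) and Eq.(\ref{zz}) give
\begin{equation}
t_{0}=\frac{0.955}{H_{0}}=13.7\;\mathrm{Gyr},\quad q_{0}=-0.404,\quad z_{t}=0.75,\quad\omega_{e}(0)=-0.873,\quad z_{c}=0.33.
\end{equation}

The BAO data measure $D_{M}=d_{L}/(1+z)$, $D_{H}=1/H$ and $D_{V}=(zD_{M}^{2}D_{H})^{1/3}$ in units of $r_{d}$. Table 1 lists the DESI DR2 values \cite{desi} together with the predictions of Eq.(\ref{par}), for which $1/(H_{0}r_{d})=30.00$. It also lists the predictions of $\Lambda$CDM with the same CMB input, for which $1/(H_{0}r_{d})=30.26$. If $\epsilon_{M}$ and $\epsilon_{H}$ are the residuals in units of the errors and $\kappa$ is their correlation coefficient, a row contributes $(\epsilon_{M}^{2}+\epsilon_{H}^{2}-2\kappa\epsilon_{M}\epsilon_{H})/(1-\kappa^{2})$ to $\chi^{2}$.

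\begin{table}[t]
\centering
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccc|ccc|c|cc}
\hline
 & \multicolumn{3}{c|}{$D_{M}/r_{d}$} & \multicolumn{3}{c|}{$D_{H}/r_{d}$} &  & \multicolumn{2}{c}{$\chi^{2}$}\\
$z$ & DESI & model & $\Lambda$CDM & DESI & model & $\Lambda$CDM & $\kappa$ & model & $\Lambda$CDM\\
\hline
0.295 & $7.942\pm0.075$ & 7.91 & 8.06 &  &  &  &  & 0.2 & 2.4\\
0.510 & $13.588\pm0.167$ & 13.26 & 13.50 & $21.863\pm0.425$ & 22.43 & 22.74 & $-0.459$ & 4.0 & 4.5\\
0.706 & $17.351\pm0.177$ & 17.42 & 17.70 & $19.455\pm0.330$ & 20.06 & 20.17 & $-0.404$ & 5.0 & 14.5\\
0.934 & $21.576\pm0.152$ & 21.71 & 22.00 & $17.641\pm0.193$ & 17.62 & 17.57 & $-0.416$ & 0.9 & 8.4\\
1.321 & $27.601\pm0.318$ & 27.84 & 28.08 & $14.176\pm0.221$ & 14.21 & 14.07 & $-0.434$ & 0.8 & 2.3\\
1.484 & $30.512\pm0.760$ & 30.06 & 30.28 & $12.817\pm0.516$ & 13.02 & 12.88 & $-0.500$ & 0.4 & 0.1\\
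2.330 & $38.988\pm0.531$ & 39.07 & 39.19 & $8.632\pm0.101$ & 8.71 & 8.62 & $-0.431$ & 0.8 & 0.1\\
\hline
total &  &  &  &  &  &  &  & 12.1 & 32.3\\
\hline
\end{tabular}
\caption{The DESI DR2 distances and the predictions of the current model and of $\Lambda$CDM. Both models are fixed by the central Planck values. The first row gives $D_{V}/r_{d}$. Radiation, which changes the predictions by less than $0.1\%$, is neglected.}
\end{table}

The current model gives $\chi^{2}\approx12$ for thirteen measurements, while $\Lambda$CDM gives $\chi^{2}\approx32$. This difference is not a significance level, because the Planck parameters have errors. Indeed, $\Lambda$CDM also fits the BAO data well when its parameters are moved away from the Planck values, and this shift is the $2.3\sigma$ tension reported in Ref.\cite{desi}. Table 1 shows that the current model needs no such shift.

We can also compare with the $\omega_{0}\omega_{a}$ fit to DESI, the CMB and the Pantheon+ supernovae, which gives $\Omega_{m}=0.3114\pm0.0057$, $H_{0}=67.51\pm0.59\;\mathrm{km\,s^{-1}Mpc^{-1}}$, $\omega_{0}=-0.838\pm0.055$ and $\omega_{a}=-0.62_{-0.19}^{+0.22}$ \cite{desi}. Our values of $\Omega_{0}$, $H_{0}$ and $\omega_{e}(0)$ are each within one standard deviation. At $z=0$, $0.5$ and $1$, the fitted state parameter is $-0.84$, $-1.04$ and $-1.15$, and Eq.(\ref{wq}) gives $-0.87$, $-1.06$ and $-1.20$. The fitted crossing is at $z=0.35$. The two functions $H/H_{0}$ differ by less than $0.7\%$ at all the redshifts of Table 1. The other two supernova samples used in Ref.\cite{desi} prefer a stronger evolution, with $\omega_{0}$ about two standard deviations above our value.

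At the end of this section we consider the growth of structure, which has been an obstacle for entropic force models \cite{bs,kk}. The thermodynamic argument fixes only the background, so one more assumption is needed. Since $p_{e}$ is set by the horizon as a whole, we take it to be uniform on the hypersurfaces orthogonal to the common flow of the cold components. Such fluids with vanishing sound speed, and the quadrature for their growth, are known from Refs.\cite{lsv,sv}. We neglect radiation and write
\begin{equation}
ds^{2}=-(1+2\Phi)dt^{2}+a^{2}(1-2\Phi)d\mathbf{x}^{2},\qquad u_{i}=-\partial_{i}v.
\end{equation}
There is no pressure gradient in the rest frame, so the flow is geodesic and $\dot{v}=\Phi$. The momentum constraint of the Einstein equations is $\dot{\Phi}+H\Phi=4\pi L_{p}^{2}(\rho_{t}+P)v=-\dot{H}v$. These two equations show that $\zeta=\Phi+Hv$ is independent of time. Solving $\dot{v}+Hv=\zeta$ by means of Eq.(\ref{J}) and dropping the decaying mode $v\propto1/a$, we obtain
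\begin{equation}
Hv=\zeta J_{1}(\Omega),\qquad\Phi=\zeta\left[1-J_{1}(\Omega)\right].
\end{equation}
The series for $J_{1}$ has positive coefficients, and Gauss's summation formula gives $J_{1}(0)=2/3$. Hence $\Phi$ decreases monotonically from $3\zeta/5$ to $\zeta/3$ on every scale, with no instability or oscillation.

The density contrast $\delta_{N}$ of the conserved matter obeys $\dot{\delta}_{N}=3\dot{\Phi}+\nabla^{2}v/a^{2}$. So the comoving contrast $\delta=\delta_{N}+3Hv$ obeys $\dot{\delta}=\nabla^{2}v/a^{2}$. Using $a^{3}H^{2}=\Omega_{0}H_{0}^{2}/\Omega$, we find that the growth factor $g\propto\delta$, normalized to $g\approx a$ at early times, satisfies
\begin{equation}
\frac{dg}{da}=\frac{5}{2}\,\Omega J_{1}(\Omega).
\end{equation}
For Eq.(\ref{par}) we have $J_{1}(\Omega_{0})=0.527$. Today the potential has fallen to $0.79$ of its value in the matter era, and $dg/d\ln a=0.408$. The corresponding numbers for $\Lambda$CDM are $0.79$ and $0.416$. For the same primordial amplitude, the present growth rate measured by redshift space distortions thus differs from the standard one by only $2\%$.

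\section*{3. Thermodynamic properties and energy conditions of the model}

We begin with the generalized second law. By Eq.(\ref{Rdot}), the horizon entropy changes at the rate
\begin{equation}
\dot{S}_{h}=2H(1+q)S_{h}>HS_{h}.\label{Sh}
\end{equation}
Ref.\cite{tch} assumes that the bulk has the temperature of the horizon, so that its entropy obeys $TdS_{b}=d(\rho_{t}V)+PdV$. Using Eq.(\ref{first}), $\dot{V}=3H(1+q)V$ and $\rho_{t}+P=(1+q)H^{2}/4\pi L_{p}^{2}$, we get $\dot{S}_{b}=2Hq(1+q)S_{h}$ and
\begin{equation}
\dot{S}_{h}+\dot{S}_{b}=2H(1+q)^{2}S_{h}>0.
\end{equation}
The law therefore holds under this hypothesis. However, the right side is non-negative in every flat FRW universe, and real matter is far hotter than the horizon. So we now drop the hypothesis.

Let $S_{m}\geq0$ be the actual entropy of the matter inside the horizon, and let the stored work carry no entropy. We assume only that the entropy in a comoving volume does not decrease, and that $S_{m}$ satisfies the Bekenstein bound \cite{bound}
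\begin{equation}
S_{m}\leq2\pi MR=\Omega S_{h}.\label{bb}
\end{equation}
The first assumption means that $a^{3}S_{m}/V$ is non-decreasing, so $\dot{S}_{m}\geq3HqS_{m}$. For $q\geq0$, Eq.(\ref{Sh}) immediately gives $\dot{S}_{h}+\dot{S}_{m}\geq2HS_{h}$. For $q<0$, matter flows out through the horizon. In this case we use Eq.(\ref{bb}) and the inequality $q\geq\Omega^{2}-1/2$ from Eq.(\ref{wq}), and we obtain
\begin{equation}
\frac{\dot{S}_{h}+\dot{S}_{m}}{HS_{h}}\geq2+q(2+3\Omega)\geq1-\frac{3}{2}\Omega+2\Omega^{2}+3\Omega^{3}\geq\frac{23}{32}.
\end{equation}
The last step follows from $1-\frac{3}{2}\Omega+2\Omega^{2}=\frac{23}{32}+2(\Omega-\frac{3}{8})^{2}$. Thus \emph{the total entropy increases strictly at all times, whatever the temperature of matter}. This stronger form of the law fails in the model of Ref.\cite{tch} for $t>2t_{0}$, since $q<-1$ there and both $S_{h}$ and the entropy of adiabatic matter inside the horizon decrease.

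Next, we consider the energy relations. Eq.(\ref{fried}) gives the energy balance relation and the equipartition relation
\begin{equation}
\rho_{t}V=TS_{h},\qquad E\equiv\frac{1}{2}N_{sur}T=2TS_{h},
\end{equation}
so these results of Ref.\cite{tch} remain valid at all times. The free degrees of freedom carry the part $(1-\Omega^{2})E=|F|R$ of the equipartition energy. Their number $N_{f}$ increases strictly, because $1-\Omega^{2}$ and $N_{sur}$ both increase. From Eq.(\ref{law}) and $\rho_{t}+3P=2q\rho_{t}$ we also have $N_{bulk}=-qN_{sur}$. For pressureless matter this becomes
\begin{equation}
N_{bulk}=\frac{1}{2}(N_{f}-N_{M}).
\end{equation}
Hence the acceleration begins exactly when the free surface degrees of freedom outnumber the occupied ones. In the future $N_{bulk}/N_{sur}$ tends to $1/2$. The universe therefore does not reach the de Sitter state $N_{bulk}=N_{sur}$, and the horizon entropy grows as $t^{2}$.

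Finally, we examine the energy conditions for the total energy-momentum tensor $T_{\mu\nu}=(\rho_{t}+P)u_{\mu}u_{\nu}+Pg_{\mu\nu}$. Eq.(\ref{fried}) gives
\begin{equation}
-\frac{2}{3}<\frac{P}{\rho_{t}}=\omega\Omega-\frac{2}{3}(1-\Omega^{2})<\frac{1}{3}.
\end{equation}
Thus $\rho_{t}+P>\rho_{t}/3$ and $|P|<\rho_{t}$, so the weak and dominant energy conditions hold at all times. The strong energy condition requires in addition that $\rho_{t}+3P=2q\rho_{t}\geq0$, so it holds exactly during the decelerating era. The phantom behavior $\omega_{e}<-1$ appears only when the stored work is viewed as a separate fluid. The total fluid is never phantom, and its perturbations are regular at the crossing.

\section*{4. Conclusions and discussions}

In this paper, we have built a model of the accelerated expansion from the entropic force and holographic equipartition. We assumed that the enclosed matter occupies as many surface degrees of freedom as a black hole of the same mass, and that the force comes from the remaining ones. With this assumption, the Bekenstein entropy of the Hubble horizon is sufficient to give standard radiation and matter eras, one transition to acceleration and one crossing of the phantom divide, with no Big Rip. We obtained the expansion rate, the age and the luminosity distance in closed form. With the two integration constants fixed by the CMB, the model reproduces the DESI DR2 distances and the measured evolution of the state parameter. The generalized second law holds without thermal equilibrium, and the weak and dominant energy conditions are never violated.

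The crossing is a consequence of the quadratic dependence of the black hole entropy on the mass. To see this, suppose that matter occupied the fraction $\Omega^{k}$ of the surface, with $k>0$. For pressureless matter, Eq.(\ref{ode}) would become $\Omega'=-2\Omega(1-\Omega^{k})$, and
\begin{equation}
\omega_{e}=-\frac{2}{3}\,\frac{1-\Omega^{k}}{1-\Omega}
\end{equation}
would vary monotonically between $-2k/3$ and $-2/3$. A crossing occurs if and only if $k>3/2$. The linear subtraction $2\pi MR$ of Ref.\cite{verlinde} corresponds to $k=1$ and would give the constant value $-2/3$. The black hole value $k=2$ leads to the relations $\omega_{e}=-\frac{2}{3}(1+\Omega)$ and $q=\Omega^{2}-\frac{1}{2}$, which have no adjustable coefficient and can be tested directly. For example, a measurement of $q<-1/2$ at any redshift would rule out the model, whereas $\Lambda$CDM with the Planck parameters has $q_{0}=-0.53$.

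The model also has limitations. Like the entropic force itself, our counting of the free degrees of freedom is a postulate and has not been derived from a microscopic theory. The epoch of the transition is set by an integration constant, so the coincidence problem remains. The results on perturbations rest on the additional assumption of a uniform entropic pressure. Lastly, our comparison with observations uses the central Planck values and published DESI results. A joint likelihood analysis of the full CMB, BAO and supernova data is needed to rank the model statistically against $\Lambda$CDM and the other entropic models, and Eq.(\ref{full}) provides the background for such an analysis.

\end{document}
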